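\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\sep}{sep}
\setlist{nosep}

\title{Subcubic Bounds for Centered Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of the vertices of a graph is \emph{$p$-centered} if each connected subgraph that receives at most $p$ colors has a vertex whose color is not repeated in it. Since 2019 the best upper bound on the number of colors needed for planar graphs has been $\Oh(p^3\log p)$, a consequence of the product structure theorem.

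We lower the exponent. We prove that: (1)~planar graphs have $p$-centered colorings with $\Oh(p^{17/6}\log^2p)$ colors; (2)~graphs of Euler genus $g$ have $p$-centered colorings with $\Oh(gp+p^{17/6}\log^2p)$ colors. The proof replaces the single layering behind the product structure by a map into a tree, which is rebuilt at each step of a recursive decomposition. Different steps may share colors, and the sharing is arranged so that a subgraph with only $p$ colors cannot repeat all of them.
\end{abstract}

\section{Introduction}

Several families of graph parameters characterize the classes of bounded expansion. They agree on which classes are sparse, but their growth rates can be very different, and determining these rates is a basic quantitative problem in the area. For minor-closed classes much of this problem has been solved. Planar graphs are a conspicuous exception.

\subsection{Centered colorings}

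A vertex coloring of a graph $G$ is \emph{$p$-centered} if every connected subgraph with at most $p$ colors has a vertex whose color occurs nowhere else in that subgraph. We write $\chi_p(G)$ for the least number of colors in such a coloring. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM} proved that a class has bounded expansion exactly when each $\chi_p$ is bounded on it. Any $p$ color classes of a $p$-centered coloring induce a subgraph of treedepth at most $p$. This reduces problems such as subgraph isomorphism to graphs of small treedepth, at a cost governed by the number of colors.

Pilipczuk and Siebertz~\cite{PS} obtained the first polynomial bound for planar graphs, $\Oh(p^{19})$. D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} reduced it to $\Oh(p^3\log p)$ using the product structure theorem of Dujmovi\'c et al.~\cite{DJMMUW}. They also constructed planar graphs that need $\Omega(p^2\log p)$ colors, and conjectured this to be the right order. Hodor, La, Micek, and Rambaud~\cite{HLMR} recently determined the growth of $\chi_p$ up to a factor $\Oh(p)$ in every proper minor-closed class, and up to a constant in those of bounded treewidth. They list the planar case as open, with the bounds of~\cite{DFMS} unchanged. The best upper bound for the closely related weak coloring numbers of planar graphs is cubic as well~\cite{vdH}.

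\subsection{Results}

We give the first upper bound with an exponent below $3$.

\begin{theorem}\label{thm:planar}
For $p\ge2$, every planar graph has a $p$-centered coloring with $\Oh(p^{17/6}\log^2p)$ colors.
\end{theorem}

There are graphs of treewidth $3$ that need $\binom{p+3}{3}$ colors~\cite{DFMS}. Theorem~\ref{thm:planar} therefore shows that planar graphs have a strictly smaller exponent than graphs of treewidth $3$, and hence than $K_5$-minor-free graphs. The theorem does not determine the planar exponent.

The same improvement holds on every surface.

\begin{theorem}\label{thm:genus}
For $p\ge2$, every graph of Euler genus $g$ has a $p$-centered coloring with $\Oh(gp+p^{17/6}\log^2p)$ colors.
\end{theorem}

Here the previous bound was $\Oh(gp+p^3\log p)$, again from~\cite{DFMS}.

\subsection{Paper overview}

The earlier bound is a product of three factors, each of order about $p$. One records a BFS layer, one records a step of a recursive decomposition, and one identifies a vertex within its step and layer. We keep the first factor and save on the other two together.

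Consider a connected set $X$ with at most $p$ colors, and the first step that it meets. Within this step $X$ has a vertex of unique color. The danger is that later steps repeat this color. We show that one of two things happens. In the first case, the vertex can be taken from a short list whose colors the later steps avoid. In the second case, $X$ has $p^{2/3}$ such vertices, all deep inside their step. Deep vertices take their colors from pools with small pairwise intersections. To reach a deep vertex of a later step, $X$ must spend $\Omega(p^{2/3})$ colors that are specific to the pool of that vertex. So $X$ reaches few pools, too few to repeat all the colors in question.

Section~\ref{sec:dec} describes the decomposition and the layering. Section~\ref{sec:lists} treats a single step and constructs the lists. Section~\ref{sec:col} defines the coloring, and Section~\ref{sec:proof} proves that it is $p$-centered. Theorems~\ref{thm:planar} and~\ref{thm:genus} are deduced in Section~\ref{sec:surf}.

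Several ingredients are borrowed. Coloring layers periodically and cutting along vertical paths by Sperner's lemma come from~\cite{PS,DJMMUW}. The treatment of rows in Section~\ref{sec:trunk} adapts the coloring of outerplanar graphs in~\cite{DFMS}. The extension in Lemma~\ref{lem:ext} is a version of McShane's formula~\cite{McS} for trees. The pools form a random design of the kind used by Nisan and Wigderson~\cite{NW}.

\section{Decomposing a disc: A layering with values in a tree}\label{sec:dec}

A $p$-centered coloring is $p'$-centered for all $p'\le p$. We may therefore fix a sufficiently large integer $q$ and put
\[
p=q^6,\qquad k=q^5,\qquad \ell=q^4,\qquad r=2p .
\]
Logarithms are to base $2$. The constants in $\Oh(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Regions}

Let $\TT$ be a rooted tree in which every \emph{node} has infinitely many children. We write $[y,z]$ for the path of $\TT$ between $y$ and $z$. The \emph{hull} of a set of nodes is the smallest subtree containing it. The \emph{class} of a node is its depth modulo $p+1$. A path of $\TT$ with $n$ nodes meets at least $\min\{(n+1)/2,\,p+1\}$ classes.

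Each vertex $v$ will receive a \emph{value} $D(v)\in\TT$. A set of vertices \emph{covers} a set of nodes if each of these nodes is the value of one of the vertices. A \emph{strand} is a set of vertices whose values are distinct and lie on one path of $\TT$.

A \emph{disc} is a simple plane graph $R$ whose outer face is bounded by a cycle $\partial R$ and whose other faces are triangles. Its \emph{interior} $R^\circ$ is the set of vertices not on $\partial R$. A \emph{region} is a disc with nonempty interior and no chord of $\partial R$, together with values on $\partial R$ such that
\begin{enumerate}[label=(R\arabic*)]
\item $\dist(D(y),D(y'))\le\dist_R(y,y')$ for all $y,y'\in\partial R$, and
\item the vertex set of $\partial R$ is a union of at most $15$ strands.
\end{enumerate}
Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:region}
The interior vertices of any region $R$ can be given values and colors, using $\Oh(p^{17/6}\log^2p)$ colors, so that
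\begin{enumerate}[label=\textup{(\roman*)}]
\item the coloring of the graph induced by $R^\circ$ is $p$-centered,
\item the color of a vertex determines the class of its value, and
\item every path in $R$ between two vertices $y,y'\in\partial R$ covers $[D(y),D(y')]$.
\end{enumerate}
\end{theorem}

We decompose the region recursively. Some of the regions that arise have a distinguished boundary vertex, called the \emph{apex}. The initial region has none.

\subsection{Tentative values}

Let $R$ be a region. If it has an apex $x$, put $R^-=R-x$, and let $\omega$ be a ray of $\TT$ that starts at $D(x)$ and has no other node in the hull of $D(\partial R)$. Otherwise put $R^-=R$ and let $\omega$ be any ray.

From each node $z$ there is a unique ray that eventually coincides with $\omega$. We call it the \emph{ray of $z$}, and denote its second node by $z^+$. Fix $\tau\colon\TT\to\mathbb Z$ with $\tau(z^+)=\tau(z)+1$ for all $z$. For a vertex $v$ of $R^-$ put
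\[
\tau(v)=\min\{\tau(D(c))+\dist_{R^-}(c,v)\mid c\in\partial R\cap R^-\}.
\]
By (R1), $\tau(c)=\tau(D(c))$ for boundary vertices $c$ of $R^-$. Each $v\in R^\circ$ has a neighbor $v'$ in $R^-$ with $\tau(v')=\tau(v)-1$. Choose one as the \emph{parent} of $v$. Following parents from $v$ gives its \emph{vertical path}, which ends on $\partial R$. Define \emph{tentative values} by $\tilde D=D$ on $\partial R$ and $\tilde D(v)=\tilde D(v')^+$. Then $\tau(\tilde D(v))=\tau(v)$, and vertical paths are strands with respect to $\tilde D$.

\begin{lemma}\label{lem:ext}
Adjacent vertices of $R^-$ have equal or adjacent tentative values. If $a$ is a neighbor of the apex $x$, then $\tilde D(a)$ lies on $\omega$ or is adjacent to $D(x)$.
\end{lemma}

\begin{proof}
Let $v,w$ be adjacent in $R^-$, with $\tau(v)\le\tau(w)\le\tau(v)+1$. Let their vertical paths end at $c$ and $c'$, and let $z$ be the first common node of the rays of $D(c)$ and $D(c')$. By (R1),
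\[
2\tau(z)-\tau(c)-\tau(c')=\dist(D(c),D(c'))\le(\tau(v)-\tau(c))+1+(\tau(w)-\tau(c')).
\]
Hence $\tau(z)\le\tau(w)$. So $\tilde D(w)$ lies on the ray of $D(c)$, as does $\tilde D(v)$, and the first statement follows.

Let the vertical path of $a$ end at $c$. The ray of $D(c)$ consists of $[D(c),D(x)]$ followed by $\omega$. The node $\tilde D(a)$ lies on this ray at distance at least $\dist_R(c,a)\ge\dist(D(c),D(x))-1$ from $D(c)$. This gives the second statement.
\end{proof}

The \emph{frame} $\TT_R$ is the union of the rays of the nodes in $D(\partial R)$. It is a subtree containing all tentative values, and by (R2) it is a union of at most $30$ rays. Consequently:
\begin{itemize}
\item $\TT_R$ has at most $30$ nodes with any given value of $\tau$;
\item a ball of radius $\Oh(p)$ contains $\Oh(1)$ nodes of $\TT_R$ in each class;
\item $\TT_R$ can be partitioned into paths with at most $r$ nodes each, called \emph{segments}, so that every ball of radius $\Oh(p)$ meets $\Oh(1)$ segments.
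\end{itemize}

\subsection{Skeletons and subregions}

We now choose a set $V_R\subseteq R^\circ$, the \emph{skeleton} of $R$. Its vertices keep their tentative values. All other tentative values are discarded.

\paragraph{Regions without an apex: trunks.}
A \emph{bay} is a disc in $R$ whose boundary $K$ consists of a subpath $J$ of $\partial R$ with at least two vertices and of at most two further paths. Each further path lies in a different, previously constructed \emph{tripod}, and these tripods are the \emph{members} of the bay. The first bay is $R$ itself and has no members.

Given a bay, partition $K$ into three nonempty paths: take the paths of the members, and split $J$ into as many paths as are still needed. For each vertex of the bay, follow its vertical path until it first meets $K$, and record the part that it meets. By Sperner's lemma, some inner face has three vertices with different records. The vertices of their three vertical paths that lie strictly inside $K$ form the \emph{tripod} of the bay. Empty tripods are ignored.

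The face and the three paths divide the rest of the bay into at most three discs, each meeting only two of the parts. Those with at least two vertices of $\partial R$ are bays, and we treat them in the same way. The others are \emph{cells}. The skeleton is the union of all tripods, and we call it a \emph{trunk}. Since $\partial R$ has no chord, the first tripod is nonempty and every later bay has a member.

The boundary of a cell is covered by at most three tripods and at most one vertex of $\partial R$, hence by $10$ strands. Cut the cells along all their chords. The pieces with nonempty interior are the \emph{subregions} of $R$. If a subregion contains a vertex of $\partial R$, this vertex is its apex.

\paragraph{Regions with an apex: fans.}
Let $a_0,\dots,a_{m+1}$ be the neighbors of the apex $x$ in their order around $x$. Then $a_0,a_{m+1}\in\partial R$, the others are interior, and $m\ge1$. For $1\le i\le m$ let $P_i$ be the vertical path of $a_i$ without its last vertex. The skeleton is the union of the paths $P_i$, and we call it a \emph{fan}.

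For $0\le i\le m$, \emph{gap $i$} is bounded by the edge $a_ia_{i+1}$ and the vertical paths of $a_i$ and $a_{i+1}$ up to their first common vertex. If these paths are disjoint, the boundary is closed by the path of $\partial R-x$ between their ends. A gap may degenerate to an edge. The gaps and the triangles at $x$ tile $R$, and the boundary of a gap is covered by $2+10$ strands. Cut the gaps along all their chords. The pieces with nonempty interior are the subregions of $R$. They have no apex.

\medskip
In both cases the subregions satisfy (R1) by Lemma~\ref{lem:ext}, and their interiors partition $R^\circ-V_R$. We continue recursively. In the end every interior vertex of the initial region lies in exactly one skeleton and has a value. The regions form a rooted tree, and we speak of ancestors and generations in this tree.

A vertex of $\partial R$ is on the boundary of a subregion of a trunk region only as its apex, and the apex disappears in the next generation. Therefore
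\begin{equation}\label{eq:three}
\text{if $R'$ is three generations below $R$, then }\partial R'\cap\partial R=\emptyset .
\end{equation}

\subsection{Values along paths}

Adjacent vertices can have distant values, because the edges at an apex were ignored. The next lemma shows that a path must nevertheless cover the intermediate values.

For a vertex $v$ of $R$ define $D_R(v)\in\TT_R$ as follows. If $v\in V_R\cup\partial R$, then $D_R(v)=D(v)$. If $v$ is in the interior of a subregion $R'$, then $D_R(v)$ is the node nearest to $D_{R'}(v)$ in the hull of $D(\partial R')$. So if $R^*$ is an ancestor of $R$, then $D_{R^*}=\pi\circ D_R$ on $R^\circ$, where $\pi$ is a composition of nearest-point maps. We call $\pi$ the \emph{projection} from $R$ to $R^*$. It does not increase distances.

\begin{lemma}\label{lem:cover}
Let $P$ be a path in $R$ from $v$ to $y$.
\begin{enumerate}[label=\textup{(\roman*)}]
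\item If $P$ lies in $R^-$ and $y\in V_R\cup\partial R$, then $P$ covers $[D_R(v),D(y)]$.
\item If $y\in\partial R$, then $P$ covers $[\hat v,D(y)]$, where $\hat v$ is the node nearest to $D_R(v)$ in the hull of $D(\partial R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume both statements for the subregions. For (i), cut $P$ at its vertices in $V_R\cup\partial R$. Each piece is an edge, to which Lemma~\ref{lem:ext} applies, or a path in a subregion that ends on its boundary, to which (ii) applies. So a piece from $u$ to $u'$ covers $[D_R(u),D_R(u')]$, and (i) follows.

If $P$ avoids the apex, then (ii) follows from (i). Otherwise split $P$ at the apex $x$. It suffices to treat a nontrivial path with $y=x$. Let $a$ precede $x$ on $P$. By (i), $P$ covers $[D_R(v),D(a)]$, and it also covers $D(x)$. If $D(a)$ is adjacent to $D(x)$, then $P$ covers $[D_R(v),D(x)]$ and we are done. Otherwise $D(a)$ lies on $\omega$, so the node of the hull nearest to $D(a)$ is $D(x)$. Then either $\hat v=D(x)$, or $[D_R(v),D(a)]$ contains $[\hat v,D(x)]$.
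\end{proof}

This proves Theorem~\ref{thm:region}(iii). It also gives the following substitute for a periodic layering.

\begin{corollary}\label{cor:range}
Let $X$ be a connected set in $R^-$ that meets $V_R\cup\partial R$ and whose values lie in at most $p$ classes. Then $D_R(X)$ has diameter less than $r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cover}(i), $X$ covers the path between any two nodes of $D_R(X)$. A path with more than $r$ nodes meets all $p+1$ classes.
\end{proof}

\section{A single skeleton: Short lists of centers}\label{sec:lists}

Fix a region $R$. We will give each skeleton vertex a \emph{label}. Its \emph{type} is the pair formed by its value and its label. The labels come from a proper coloring of a graph of \emph{conflicts}, so conflicting vertices have different types. We bound the number of labels by orienting the conflicts: out-degree $d$ allows a proper coloring with $2d+1$ labels.

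A connected set $X\subseteq R^\circ$ is \emph{tame} if $D_R(X)$ has diameter at most $r$ and $X\cap V_R$ has at most $p$ types. A \emph{center} of $X$ is a vertex of $X\cap V_R$ whose type occurs only once in $X\cap V_R$.

For each subregion $R'$ and each node $z\in\TT_R$ we will define a \emph{list} $L(R',z)$ of skeleton vertices with values within distance $r$ of $z$. A center of $X$ is \emph{listed} if it belongs to $L(R',D_R(v))$ for every subregion $R'$ and every $v\in X\cap R'^\circ$.

We use a standard binary search. Let $A$ be a finite set of integers, and number its elements consecutively. For a real number $y$ and each $e\in\{0,\dots,\lceil\log 4p\rceil\}$, take the largest element $\le y$ and the smallest element $\ge y$ among those whose number is divisible by $2^e$. These $\Oh(\log p)$ elements are the \emph{candidates} of $y$ in $A$.

\begin{lemma}\label{lem:dyadic}
If an interval $I$ of integers contains at least $1$ and at most $4p$ elements of $A$, then one of these elements is a candidate of every $y$ with $\min I-\frac12\le y\le\max I+\frac12$.
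\end{lemma}

\begin{proof}
Take the largest $e\le\lceil\log4p\rceil$ such that some element of $A\cap I$ has a number divisible by $2^e$. There is only one such element, so it is the nearest one on one side of $y$.
\end{proof}

\subsection{Trunks}\label{sec:trunk}

\begin{lemma}\label{lem:trunk}
Let $R$ have no apex. There are a labeling with $\Oh(p\log p)$ labels, lists, and a relation ``the subregion $R'$ is \emph{far} from the node $z$'' with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every tame set that meets the skeleton has a listed center.
\item If $R'$ is not far from $z$, then the union of the lists $L(R',z')$ over all $z'$ within distance $r$ of $z$ has $\Oh(k\log p)$ vertices of each value.
\item Let $X$ be tame and $v\in X\cap R'^\circ$, and suppose that $R'$ is far from $D_R(v)$. If $X$ has a neighbor $y\in\partial R$ with $\dist(D(y),D_R(v))\le r$, then $X\cap V_R$ has at least $k$ types.
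\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The graph of tripods.}
Let $Q$ be the graph on the tripods in which the tripod of each bay is joined to the members of that bay. The members and the tripod of a bay form a clique. An edge of $Q$ is the pair of members of at most two bays, and of at most one if its later end came from a bay with two members. So $Q$ is built by adding pendant vertices and by gluing triangles onto edges that lie in at most one triangle. Hence $Q$ is connected, chordal, and outerplanar.

Every inner face of $R$ is the Sperner face of a bay or lies in a cell of a bay. So for a connected $X\subseteq R^\circ$ that meets the skeleton, the set $X_Q$ of tripods met by $X$ is connected in $Q$. It contains a tripod from the boundary of every subregion whose interior meets $X$.

Take the BFS layering of $Q$ from the first tripod, and call the components of the layers \emph{rows}. We use the following facts about connected chordal outerplanar graphs; see~\cite[Section~5]{DFMS}. Each row is a path. The neighbors of a row in the previous layer form a clique, its \emph{shadow}, and we call the row containing the shadow the parent. A connected subgraph meets its first layer in a subpath of one row, its \emph{top row}. Thus the rows form a rooted tree, and the rows met by $X_Q$ form a subtree.

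For each $y\in\partial R$ there is a union $\Theta_y$ of two root paths in this tree with the following property:
\begin{equation}\label{eq:theta}
\parbox{0.85\textwidth}{every tripod that has a neighbor of $y$, or lies on a cell together with $y$, is in a row at distance at most $1$ from $\Theta_y$.}
\end{equation}
Indeed, such a tripod is a member or the tripod of a bay containing one of the two edges of $\partial R$ at $y$. The bays containing a given edge form a chain. Assign to each bay the row of a member of least depth, and assign the root row to the first bay. The members and the tripod of a bay lie in the assigned row and one of its children. They include the members of the next bay in the chain. So the assigned rows follow a root path.

For $W\subseteq\partial R$, let $\Theta(W)$ consist of the root row and all $\Theta_y$ with $y\in W$. A subregion is \emph{near} $W$ if some tripod on its boundary is in a row within distance $k$ of $\Theta(W)$. It is \emph{far} from $z$ if it is not near the set of vertices of $\partial R$ with values within distance $r$ of $z$. For a segment $S$, let $W_S$ be the set of vertices of $\partial R$ with values within distance $3r$ of $S$. By (R2), $|W_S|=\Oh(p)$.

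\emph{Centers in the top row.}
Let $Y$ be a tripod. The \emph{foot} of $Y$ in its own row is $\{Y\}$. Its foot in a proper ancestor row $\rho$ is the shadow of the child of $\rho$ on the way to $Y$. Number each row along its path. The candidates of $Y$ in $\rho$ are the candidates in $\rho$ of the tripods of this foot. They include the foot itself.

A vertex of $Y$ conflicts with the other vertices of the same value in the following tripods: $Y$ itself, the $p$ nearest tripods on each side in its row, and the candidates of $Y$ in its own row and in its $p$ nearest ancestor rows. This gives out-degree $\Oh(p\log p)$, since a tripod has at most three vertices of each value.

Let $X$ be tame and meet the skeleton. Suppose that $X_Q$ contains $Y$ and meets the $\lambda$th ancestor of its row, where $\lambda\le p$. Then $X_Q$ meets the foot of $Y$ in each of these $\lambda+1$ rows. Choose one tripod of $X_Q$ from each foot. Each of them is a candidate of all the lower ones, so
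\begin{equation}\label{eq:rows}
\text{$X\cap V_R$ has at least $\lambda+1$ types.}
\end{equation}
In particular $X_Q$ meets at most $p$ layers. In its top row it is a subpath with at most $p$ tripods, and this subpath meets the foot of every $Y\in X_Q$. By Lemma~\ref{lem:dyadic}, some $Y^*\in X_Q$ is a candidate of all $Y\in X_Q$. Every vertex of $X\cap Y^*$ is a center.

\emph{Centers near the boundary.}
For a segment $S$ and an integer $d$, let $A_{S,d}$ be the union of the shadows of those rows of $\Theta(W_S)$ whose depth is in $[dp,(d+2)p)$. Then $|A_{S,d}|=\Oh(p^2)$. As $Q$ has treewidth at most $2$, we can delete at most three tripods so that each component has at most half of $A_{S,d}$. Repeat this in every component that still meets $A_{S,d}$. Let $\sep_{S,d}(Y)$ be the union of the $\Oh(\log p)$ separators chosen in subgraphs containing $Y$.

A vertex $u\in Y$ also conflicts with the other vertices of its value in the tripods of $\sep_{S,d}(Y)$. Here $S$ ranges over the segments within distance $r$ of $D(u)$, and $d$ over the two integers for which the depth of $Y$ is in $[dp,(d+2)p)$. The total number of labels remains $\Oh(p\log p)$.

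\emph{The lists.}
If $R'$ is not near $W_S$, let $L(R',S)$ be the whole skeleton. Otherwise, for each of the at most three tripods $Y$ on $\partial R'$, put into $L(R',S)$ the vertices of the candidates of $Y$ in its own row and its $k+1$ nearest ancestor rows, and the vertices of the two sets $\sep_{S,d}(Y)$. Let $L(R',z)$ consist of the vertices with values within distance $r$ of $z$ that belong to $L(R',S)$ for some segment $S$ within distance $r$ of $z$.

For (i), choose a segment $S$ containing the value of a vertex of $X\cap V_R$. It is within distance $r$ of all nodes of $D_R(X)$. Suppose first that $X_Q$ meets two rows of $\Theta(W_S)$. Then it meets the shadow of a row of $\Theta(W_S)$ that it also meets. So it meets $A_{S,d}$, where $d$ is chosen so that all depths of $X_Q$ are in $[dp,(d+2)p)$. Consider the last subgraph of the recursion that contains $X_Q$. Its separator has a tripod of $X_Q$, and this tripod is in $\sep_{S,d}(Y)$ for all $Y\in X_Q$. Any vertex of $X$ in it is a listed center.

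Otherwise, let $R'$ be a subregion near $W_S$ whose interior meets $X$, and let $Y\in X_Q$ lie on $\partial R'$. The row of $Y$ is within distance $k+1$ of $\Theta(W_S)$. So the top row of $X_Q$ is at most $k+1$ steps above it, and $Y^*\subseteq L(R',S)$. Thus the centers in $Y^*$ are listed.

For (ii), only $\Oh(1)$ segments $S$ are involved. Each is within distance $2r$ of $z$, so $R'$ is near $W_S$.

For (iii), put $\Theta=\Theta(\{y\})$. By~\eqref{eq:theta} we have $y\notin\partial R'$, so $X$ meets the skeleton. Hence $X_Q$ has a tripod on $\partial R'$, whose row is at distance more than $k$ from $\Theta$. By~\eqref{eq:theta} again, $X_Q$ also meets a row within distance $1$ of $\Theta$. So $X_Q$ meets the $k$th ancestor of the former row, and~\eqref{eq:rows} applies.
\end{proof}

\subsection{Fans}\label{sec:fan}

Now let $R$ have an apex $x$. For $u\in V_R$ put $I(u)=\{i\mid u\in P_i\}$. By planarity this is an interval. The intervals of two vertices are nested if one vertex is an ancestor of the other, and disjoint otherwise.

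A skeleton vertex on the boundary of gap $j$ lies on $P_j$ or $P_{j+1}$. Consecutive skeleton vertices on a path in $R^\circ$ lie on a common gap. So if a connected set $X\subseteq R^\circ$ meets the skeleton, then
\[
I(X)=\bigcup_{u\in X\cap V_R}I(u)
\]
is an interval. It contains $j$ or $j+1$ whenever $X$ meets the interior of gap $j$.

\paragraph{Rings and legs.}
\emph{Ring $t$} is the set of skeleton vertices with $\tau=t$. Vertices in different rings have different values. \emph{Block $b$} consists of the rings $t$ with $bk\le t<(b+1)k$. A ring $t$ is \emph{special} if $t$ is a multiple of $q$ or is within $\ell$ of a multiple of $k$.

Let $\leg(u)$ be the index $i\in I(u)$ that minimizes $\tau(a_i)$, with ties broken by the smaller index. The vertices with leg $i$ form a subpath of $P_i$ containing $a_i$. Put
\[
A_t=\{\leg(u)\mid u\text{ in ring }t\},\qquad B_b=\{i\mid\tau(a_i)<(b+1)k\}.
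\]

\paragraph{Levels.}
Let $B$ be $\emptyset$ or one of the sets $B_b$. Consider the graph on $V_R\cup(\partial R-x)$ in which two vertices are adjacent if they lie on a common gap. The \emph{$B$-level} of a vertex is its distance in this graph from
\[
(\partial R-x)\cup\{u\in V_R\mid I(u)\cap B\ne\emptyset\}.
\]
Enlarging $B$ can only decrease the levels.

For $\lambda\ge1$, the vertices of $B$-level at least $\lambda$ form complete subtrees of the fan. This holds for $\lambda=1$, and follows for larger $\lambda$ by induction. Indeed, let $u$ be the root of such a subtree, with $I(u)=[i,i']$. The gaps $i,\dots,i'-1$ are bounded by vertices of the subtree, while the gaps $i-1$ and $i'$ contain the parent of $u$. So the vertices of level exactly $\lambda$ in the subtree are those on $P_i\cup P_{i'}$.

Let $E(B,\lambda)$ be the set of all these endpoints $i,i'$. Thus every vertex of a path $P_i$ with $i\in E(B,\lambda)$ has level at most $\lambda$. Every vertex of level $\lambda$ lies on one or two of these paths.

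A skeleton vertex is \emph{low} if its $\emptyset$-level is at most $\ell$. A vertex in block $b$ is \emph{marked} if its ring is not special and its $B_b$-level exceeds $2\ell+1$. Marked vertices are not low.

\paragraph{Conflicts.}
We use the following sets of indices. Each is declared \emph{active} in certain rings.
\begin{itemize}
\item $E(\emptyset,\lambda)$ for $1\le\lambda\le2\ell+1$, active in all rings.
\item $E(B_b,\lambda)$ for $1\le\lambda\le2\ell+1$, active in the rings $t$ with $bk\le t<(b+1)k+r$.
\item $A_t\cap B_b$ for $t$ in block $b$, active in block $b$.
\item $A_s$ for special $s$, active in the rings within $r$ of $s$.
\end{itemize}
In each ring, $\Oh(q\ell+k+p/q)=\Oh(k)$ sets are active. Two distinct vertices $u,u'$ of the same ring conflict in each of the following cases.
\begin{enumerate}[label=(C\arabic*)]
\item $u'\in P_i$, where $i$ is a candidate of $\leg(u)$ in a set active in this ring.
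\item Their legs both belong to a set of the form $A_t$, or $A_t\cap B_b$ with $t$ in block $b$, and fewer than $4p$ elements of this set lie between them.
\item For some active set $E(B,\lambda)$, both have $B$-level $\lambda$, and they lie on paths $P_i,P_{i'}$ with $i,i'\in E(B,\lambda)$ and fewer than $2p$ elements of $E(B,\lambda)$ between $i$ and $i'$.
\end{enumerate}

The conflicts (C1) have out-degree $\Oh(k\log p)$, which is $\Oh(p)$.

The conflicts (C2) come from bar visibility graphs in the sense of Dean et al.~\cite{Dean}, and can be oriented with out-degree $\Oh(p)$. To see this, take any $n$ legs and sweep through the rings. Each leg enters and leaves the ordered set $A_t$ once. Each such event creates $\Oh(p)$ new pairs with fewer than $4p$ of the chosen legs between them. So any $n$ legs span $\Oh(pn)$ conflicts of the first kind. For the second kind, argue in the same way with the legs $i$ for which $a_i$ is in block $b$, separately for each $b$.

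The conflicts (C3) have degree $\Oh(p)$ for each $B$, and $\Oh(q)$ sets $B$ are relevant in a ring. They involve no marked vertex. Indeed, if $E(B,\lambda)$ is active in a ring of block $b$, then $B\subseteq B_b$.

We use disjoint sets of labels for the marked vertices, the low vertices, and the remaining ones. \emph{The marked vertices need $\Oh(p)$ labels, and all others need $\Oh(pq)$ labels.}

\paragraph{Lists.}
For integers $t'<t$ and $h$, let $A(t',t,h)$ be the set of legs of those vertices $u$ in ring $t'$ that satisfy $|I(u)\cap A_t|\ge h$. For a subregion $R'$ in gap $j$, let $L(R')$ contain the following vertices of each ring $t'$.
\begin{enumerate}[label=(L\arabic*)]
\item Those on a path $P_i$, where $i$ is a candidate of $j+\frac12$ in a set active in ring $t'$.
\item Those whose leg is among the $4\ell+2$ elements of $A(t',t,h)$ nearest to $j+\frac12$ on either side, for some $t$ with $t'<t\le t'+q$ and some power of two $h\le4p$.
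\end{enumerate}
As $q\ell=k$, \emph{the set $L(R')$ has $\Oh(k\log p)$ vertices in each ring.} Let $L(R',z)$ consist of the vertices of $L(R')$ with values within distance $r$ of $z$.

Lemma~\ref{lem:dyadic}, (C1) and (L1) give the following principle for a tame set $X$.
\begin{equation}\label{eq:principle}
\parbox{0.85\textwidth}{If $A$ is one of the sets above and $1\le|A\cap I(X)|\le4p$, then for some $i\in A\cap I(X)$ every vertex of $X\cap P_i$ in a ring where $A$ is active is a listed center.}
\end{equation}

\begin{lemma}\label{lem:level}
Let $X$ be tame, and let the least $B$-level $\lambda$ in $X\cap V_R$ satisfy $1\le\lambda\le2\ell+1$. If $E(B,\lambda)$ is active in all rings met by $X$, then $X$ has a listed center of $B$-level $\lambda$.
\end{lemma}

\begin{proof}
For every $i\in E(B,\lambda)\cap I(X)$, the set $X$ meets $P_i$, and does so only in vertices of level $\lambda$. If there were $2p+1$ such indices, we could take consecutive ones and obtain $p+1$ vertices of different types by (C3). So~\eqref{eq:principle} applies.
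\end{proof}

We will also apply Lemma~\ref{lem:level} to the initial parts of a tame path. Suppose that the path starts at a skeleton vertex of level greater than $\lambda$, and that the hypotheses hold for the part ending at its first vertex of level $\lambda$. Then this vertex has a type different from all earlier ones.

\begin{lemma}\label{lem:fan}
Every tame set $X$ that meets the fan has a listed center, or has $\ell$ marked centers whose values lie in a set of $30q$ nodes.
\end{lemma}

\begin{proof}
Let $j$ be the first ring met by $X$, and let it lie in block $b$. All rings met by $X$ are in $[j,j+r]$. We distinguish four cases.

\smallskip\noindent\textbf{Case 1.} $I(X)\cap B_b\ne\emptyset$.

If $u\in X$ and $I(u)$ meets $B_b$, then $\leg(u)\in B_b$ and $u$ is in block $b$. So there is a least $t$ in block $b$ such that $I(X)\cap A_t\cap B_b\ne\emptyset$. Let $i$ be in this intersection. By the minimality of $t$, every vertex of $X\cap P_i$ is in a ring $\ge t$, and hence has leg $i$. By (C2) the intersection has at most $p$ elements. The paths $P_i$ in question end in block $b$, so~\eqref{eq:principle} gives a listed center.

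\smallskip\noindent\textbf{Case 2.} $I(X)\cap B_b=\emptyset$, and some vertex of $X\cap V_R$ has $B_b$-level at most $2\ell+1$.

Lemma~\ref{lem:level} gives a listed center.

\smallskip
From now on assume that neither case holds. Let $s\ge j$ be the first special ring. Then $s<j+q$, the ring $s$ is in block $b$, and all vertices of $X$ in the rings $j,\dots,s-1$ are marked. Put $I_t=I(X)\cap A_t$. The leg of a vertex of $X$ in ring $j$ is not in $B_b$, so it belongs to $I_s$.

\smallskip\noindent\textbf{Case 3.} $|I_s|\le4p$.

We apply~\eqref{eq:principle} to $A_s$.

\smallskip\noindent\textbf{Case 4.} $|I_s|>4p$.

Let $t\ge j$ be least with $|I_t|>4p$, and let $Y$ be the set of vertices of $X$ in the rings $j,\dots,t-1$. The vertices of $X$ in such a ring $t'$ have their legs in $I_{t'}$, so they conflict pairwise by (C2). Thus all vertices of $Y$ are marked centers. Their values lie in a set of $30q$ nodes. If $|Y|\ge\ell$ we are done, so assume $|Y|<\ell$.

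Call $i\in I_t$ \emph{skipped} if $i\in I(u)$ for some $u\in Y$. If $i$ is not skipped, then $X$ has a vertex with leg $i$. By (C2), among any $4p$ consecutive elements of $I_t$ at most $p$ are not skipped. Hence at least half of $I_t$ is skipped. Put $w(u)=|I(u)\cap A_t|$. Some $u\in Y$ has $w(u)\ge|I_t|/(2\ell)$.

Let $h$ be the largest power of two with $h\le\min\{|I_t|/(2\ell),\,4p\}$. Choose $u\in Y$ with $w(u)\ge h$ in the first possible ring $t'$. We count the vertices $u'$ of ring $t'$ with $w(u')\ge h$ and $I(u')\subseteq I(X)$.

If $h>|I_t|/(4\ell)$, there are at most $4\ell$ of them, because their intervals are disjoint. Otherwise $h>2p$. Then each $I(u')$ contains a skipped index, so $u'$ is an ancestor or a descendant of some $y\in Y$. By the choice of $t'$, the vertex $y$ is not a proper ancestor of $u'$. So $y$ lies in the subtree of $u'$, and there are fewer than $\ell$ vertices $u'$.

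At most two further vertices of ring $t'$ have intervals that meet $I(X)$ without being contained in it. Therefore $|A(t',t,h)\cap I(X)|\le4\ell+2$. By (L2), the center $u$ is listed.
\end{proof}

\section{The coloring: Sharing colors between regions}\label{sec:col}

A \emph{shade} is a pair consisting of a class and a number in $\{1,\dots,N\}$. The \emph{color} of a vertex will be a shade in the class of its value, together with a bit that tells whether the vertex is marked. Trunk vertices are unmarked, and we count them as low. We put
\[
L_1=C_1p,\qquad L_2=C_1q^9\log p,\qquad H=C_2k\log p,\qquad N=\lceil C_3q^{11}\log^2p\rceil .
\]
Here $C_1$ and $C_2$ are large absolute constants, and $C_3$ is large compared with both. The number of colors is $2(p+1)N=\Oh(p^{17/6}\log^2p)$, and Theorem~\ref{thm:region}(ii) holds by definition.

\subsection{Pools}

Let $C_0$ be an absolute bound on the number of segments of a frame within distance $r$ of a given segment. Write $[n]=\{1,\dots,n\}$. We need two families of sets of shades. The \emph{small pools} are indexed by $c\in[p^3]$. The \emph{large pools} are indexed by pairs $(\Gamma,d)$ with $\Gamma\subseteq[p^3]$, $|\Gamma|\le C_0$ and $d\in[p^3]$. Pools with different indices count as different.

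Let $F$ be a set of shades. A pool is \emph{good for $F$} if in every class it has at least $L/4$ shades outside $F$, where $L=L_1$ for small pools and $L=L_2$ for large pools.

\begin{lemma}\label{lem:pools}
The pools can be chosen with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $F$ has at most $N/2$ shades in each class, then all but at most $(p+1)N$ small pools are good for $F$. For each fixed $\Gamma$, the same holds for the large pools $(\Gamma,d)$.
\item Two different small pools share at most $q/\log^2p$ shades in each class.
\item If $U$ is a set of at most $p$ shades and $m\ge\ell/\log p$, then at most $9p\log p/m$ large pools contain $m$ shades of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each shade into each pool independently with probability $L/N$. There are $p^{\Oh(1)}$ pools. We use the Chernoff bounds $\Pr(Z\le\mu/2)\le e^{-\mu/8}$ and $\Pr(Z\ge m)\le2^{-m}$ for $m\ge6\mu$, where $Z$ is binomial with mean $\mu$.

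For (P1), fix a class and one of the at most $2^N$ possibilities for $F$ in it. A pool has fewer than $L/4$ shades outside $F$ in this class with probability at most $e^{-L/16}$. So the probability that this happens to $N$ pools, for some class and some $F$, is at most $(p+1)2^N(p^{\Oh(1)}e^{-p/16})^N=o(1)$.

For (P2), the expected size of the intersection in a class is $L_1^2/N\le q/(6\log^2p)$. The bound $2^{-q/\log^2p}$ suffices for a union bound over all pairs and classes.

For (P3), we may assume that $m\le p$ is an integer. There are at most $p^{3p}$ sets $U$. A large pool contains on average at most $pL_2/N\le\ell/(6\log p)$ shades of $U$. With $n=\lceil8p\log p/m\rceil$, the probability that $n$ large pools each contain $m$ shades of some $U$ is at most $p^{3p}(p^{\Oh(1)}2^{-m})^n\le p^{-p}$.
\end{proof}

\subsection{Rules}

For each region $R$ and each segment $S$ of its frame we will choose a small pool $c(R,S)$ and a large pool $(\Gamma(R,S),d(R,S))$.

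Let $v$ be a vertex. Let $R_0,\dots,R_s$ be the regions whose interiors contain $v$, in descending order, so that $v\in V_{R_s}$. We say that $R_i$ is \emph{far for $v$} if $R_{i-1}$ has no apex and $R_i$ is far from $D_{R_{i-1}}(v)$. We say that $R_i$ is \emph{remote} if $R_{i-1}$ has an apex and all boundary vertices of the gap containing $R_i$ have $\emptyset$-level greater than $\ell$.

For $i<s$, the vertex $v$ \emph{sees} $R_i$ if $s-i\le3p$ and at most $H$ of $R_{i+2},\dots,R_s$ are far for $v$. In that case $R_i$ \emph{forbids} to $v$ the shades of all vertices in $L(R_{i+1},D_{R_i}(v))$.

For $i<s$, the vertex $v$ \emph{depends on} $R_i$ if
\begin{itemize}
\item $v$ is low and $s-i\le3\ell+3$,
\item $R_{i+1}$ is remote, and
\item none of $R_{i+2},\dots,R_s$ is remote or far for $v$.
\end{itemize}
There is at most one such $i$. It is determined by the last remote region in the chain.

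We assign a pool to $v$ as follows.
\begin{itemize}
\item If $v$ is marked, it gets the small pool of $(R_s,S)$, where $D(v)\in S$.
\item If $v$ depends on $R_i$, it gets the large pool of $(R_i,S)$, where $D_{R_i}(v)\in S$.
\item Otherwise it gets the large pool of $(R_s,S)$, where $D(v)\in S$.
\end{itemize}
The second rule is what makes marked vertices expensive to reach. A path that travels through a remote subregion still has to use the large pools of the surrounding fan.

The pool of $v$ and the regions and lists that forbid shades to $v$ depend only on $R_s$ and the type of $v$. All vertices of one skeleton with the same type will get the same color.

\subsection{Choosing the pools and the shades}

We process the regions from the top down. Suppose that the proper ancestors of $R$ have been processed. For a segment $S$ of $\TT_R$, let $F(R,S)$ be the set of shades that proper ancestors of $R$ forbid to some $v\in R^\circ$ with $D_R(v)\in S$.

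\begin{lemma}\label{lem:forb}
$F(R,S)$ has at most $N/2$ shades in each class.
\end{lemma}

\begin{proof}
Let $Z$ be the set of these vertices $v$. At most $3p$ proper ancestors $R_i$ of $R$ are seen by a vertex of $Z$. For each of them, $D_{R_i}(Z)$ has diameter less than $r$. So the values in the relevant lists lie in a ball of radius $\Oh(p)$, which has $\Oh(1)$ nodes of the frame in each class.

Call such an ancestor $R_i$ \emph{heavy} if $R_{i+1}$ is far for every $v\in Z$. If $R_i$ is not heavy, it contributes $\Oh(k\log p)$ shades per class. For a trunk this is Lemma~\ref{lem:trunk}(ii), and for a fan it is the bound on $L(R_{i+1})$. If $R_i$ is heavy, it contributes $\Oh(p\log p)$ shades per class, by the bound on the number of labels.

The highest heavy ancestor is seen by some $v\in Z$. Every other heavy ancestor accounts for a region that is far for this $v$. So there are at most $H+1$ heavy ancestors. The total per class is $\Oh(pk\log p+Hp\log p)\le N/2$.
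\end{proof}

For each segment $S$, choose a small pool $c(R,S)$ that is good for $F(R,S)$. We also require that
\begin{equation}\label{eq:distinct}
\parbox{0.85\textwidth}{$c(R,S)\ne c(R^*,S^*)$ whenever $R^*$ is a proper ancestor at most $4p$ generations above $R$, and $S^*$ is within distance $2r$ of the projection of $S$ to $R^*$.}
\end{equation}
By (P1) and Lemma~\ref{lem:forb}, at most $(p+1)N+\Oh(p)<p^3$ indices are excluded. Next put
\[
\Gamma(R,S)=\{c(R,S')\mid S'\text{ is a segment of $\TT_R$ within distance $r$ of }S\}.
\]
Choose $d(R,S)$ so that the large pool $(\Gamma(R,S),d(R,S))$ is good for $F(R,S)$, and so that~\eqref{eq:distinct} holds with $d$ in place of $c$.

Finally, go through the types of $V_R$ one by one. Give each type a shade from its pool that lies in the class of its value and is not forbidden. We also require that
\begin{equation}\label{eq:types}
\text{different types of $V_R$ with values within distance $r$ get different colors.}
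\end{equation}
Such a shade exists in each of the three cases.
\begin{itemize}
\item A marked type has $L_1/4$ shades that are not forbidden, and~\eqref{eq:types} excludes $\Oh(p)$ of them.
\item An unmarked type that uses a large pool of $R$ has $L_2/4$ shades that are not forbidden, and~\eqref{eq:types} excludes $\Oh(pq)$ of them.
\item A type that depends on $R_i$ has $L_2/4$ shades that are not forbidden by proper ancestors of $R_i$. Each of the at most $3\ell+3$ regions $R_i,\dots,R_{s-1}$ forbids $\Oh(k\log p)$ more, because none of $R_{i+1},\dots,R_s$ is far for it. Together with~\eqref{eq:types}, this excludes $\Oh(\ell k\log p+pq)=\Oh(q^9\log p)$ shades.
\end{itemize}
This completes the definition of the coloring.

\section{The coloring is $p$-centered}\label{sec:proof}

The \emph{top region} of a connected set $X$ is the lowest region whose interior contains $X$. The set $X$ meets the skeleton of its top region. We prove Theorem~\ref{thm:region}(i) in the following form, by induction on $|X|$.
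\begin{quote}
If a connected set $X$ of interior vertices has at most $p$ colors, then it has a vertex of unique color in the skeleton of its top region.
\end{quote}

Fix $X$. By Corollary~\ref{cor:range} and~\eqref{eq:types}, a connected subset of $X\cap R^\circ$ is tame in $R$ if it meets $V_R$ or has a neighbor in $X\cap\partial R$ other than the apex. In such a subset, skeleton vertices of different types have different colors. From now on, a chain of regions $R_0,\dots,R_s$ may start at any region; the rules of Section~\ref{sec:col} depend only on differences of indices.

\begin{claim}\label{cl:depth}
Let $X'\subseteq X$ be connected and $v\in X'$. Let $R_0,\dots,R_s$ be a chain with $v\in V_{R_s}$ and $X'\not\subseteq R_1^\circ$. If $3n-2\le s$, then $X'$ has $n$ vertices of different colors in the skeletons of regions $R_i$ with $1\le i\le\min\{3n,s\}$.
\end{claim}

\begin{proof}
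For $i=1,4,\dots,3n-2$, let $X_i$ be the component of $X'\cap R_i^\circ$ that contains $v$. It is a proper subset of $X$ and has a neighbor on $\partial R_i$. By~\eqref{eq:three}, its top region is $R_i$, $R_{i+1}$ or $R_{i+2}$. By induction, $X_i$ has a vertex of unique color in the skeleton of that region. This vertex is not in $X_{i+3}$, so its color does not occur in $X_{i+3}$.
\end{proof}

\begin{claim}\label{cl:see}
Every vertex $v\in X$ outside the skeleton of the top region of $X$ sees that region.
\end{claim}

\begin{proof}
Let $R_0,\dots,R_s$ be the chain from the top region of $X$ to $v$. Claim~\ref{cl:depth} gives $s\le3p$.

Suppose that $R_{i+1}$ is far for $v$, where $1\le i<s$. Follow a path in $X$ from $v$ to its first vertex on $\partial R_i$. By Corollary~\ref{cor:range} and Lemma~\ref{lem:trunk}(iii), this path has $k$ vertices of different shades in the trunk of $R_i$, with values within distance $r$ of $D_{R_i}(v)$.

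These vertices use $\Oh(1)$ large pools. Each of the pools belongs to a pair $(R,S)$, where $R$ is $R_i$ or an ancestor at most $3\ell+3$ generations above it, and $S$ is within distance $r$ of $D_R(v)$. One of the pools contains $\Omega(k)$ shades of $X$. Charge $i$ to this pool.

All regions $R$ that occur here lie on one chain, within $4p$ generations of each other. By~\eqref{eq:distinct} for $d$, pools of this kind that belong to different regions are different. So each pool is charged at most $3\ell+4$ times. By (P3), $\Oh(p\log p/k)$ pools are charged. Hence the number of such indices $i$ is $\Oh(\ell p\log p/k)=\Oh(k\log p)$, which is at most $H$.
\end{proof}

The next claim gives the cost of reaching a marked vertex from outside its region.

\begin{claim}\label{cl:pay}
Let $v\in X\cap V_R$ be marked, with $D(v)$ in the segment $S$, and suppose that $X\not\subseteq R^\circ$. Then some large pool $(\Gamma,d)$ with $c(R,S)\in\Gamma$ contains $\Omega(\ell)$ shades of $X$.
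\end{claim}

\begin{proof}
Take a path in $X$ from $v$ to its first vertex on $\partial R$, and let $P_0$ be this path without its last vertex. Then $P_0$ is tame in $R$. Call a vertex of $P_0$ \emph{paying} if the rules assign to it the large pool of a pair $(R,S')$. In that case $S'$ is within distance $r$ of $S$. So only $\Oh(1)$ pools occur, and each has $c(R,S)\in\Gamma(R,S')$. It suffices to find $\Omega(\ell)$ paying vertices of different colors.

Let $u$ be the last marked vertex of $V_R$ on $P_0$, and let it lie in block $b$. Let $w$ be the first vertex of $V_R$ after $u$ that has $B_b$-level at most $\ell+1$ or satisfies $|\tau(w)-\tau(u)|\ge\ell$.

Such a vertex exists. The last vertex of $V_R$ on $P_0$ either shares a gap with a vertex of $\partial R-x$, or is a neighbor $a_j$ of the apex $x$. In the first case its level is at most $1$. In the second case, either $j\in B_b$ and its level is $0$, or $\tau(a_j)\ge(b+1)k>\tau(u)+\ell$.

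Let $P$ be the subpath from $u$ to $w$. Its vertices in $V_R$ before $w$ lie in block $b$ and have $B_b$-level at least $\ell+2$. Levels within one gap differ by at most $1$, and $\emptyset$-levels are at least $B_b$-levels. It follows that
\begin{itemize}
\item all vertices of $V_R$ on $P-u$ are neither low nor marked, and so are paying;
\item every subregion of $R$ whose interior meets $P$ is remote.
\end{itemize}

If $w$ has $B_b$-level $\ell+1$, consider the first vertices of $P$ of levels $2\ell+1,\dots,\ell+2$. They are paying, and by Lemma~\ref{lem:level} they have different types.

We may thus assume that $|\tau(w)-\tau(u)|\ge\ell$. By Lemma~\ref{lem:cover}(i), $P$ covers a path of $\TT$ with more than $\ell$ nodes. If all vertices of $P-u$ are paying, we obtain $\Omega(\ell)$ different classes and are done.

Otherwise choose a vertex $v'$ of $P-u$ that is not paying. Let $R=R_0,R_1,\dots,R_s$ be its chain, and choose $v'$ so that $s$ is least. Subject to this, take $v'$ to be low if possible. Then $s\ge1$, the region $R_1$ is remote, and $v'$ does not depend on $R$. All vertices of $P$ in the skeletons of $R_1,\dots,R_{s-1}$ are paying.

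No $R_i$ with $i\ge2$ is remote. Otherwise $P$ would contain a vertex of $\partial R_i$. This is a vertex of the fan of $R_{i-1}$ that is not low, so it is not paying. As $v'$ does not depend on $R$, one of the following cases holds.

\smallskip\noindent\textbf{Case 1.} $s>3\ell+3$.

Claim~\ref{cl:depth}, applied to $P$ with $n=\ell$, gives $\ell$ paying vertices of different colors.

\smallskip\noindent\textbf{Case 2.} $R_{i+1}$ is far for $v'$ for some $i$ with $1\le i<s$.

Follow $P$ from $v'$ until it first meets $\partial R_i$. Corollary~\ref{cor:range} and Lemma~\ref{lem:trunk}(iii) give $k$ vertices of different colors in the trunk of $R_i$. They are paying.

\smallskip\noindent\textbf{Case 3.} $v'$ is not low.

Then $R_s$ has an apex. By the choice of $v'$, all low vertices of $P$ in the fan of $R_s$ are paying. Following $P$ from $v'$ in the two directions, we leave $R_s^\circ$ at two different vertices. One of them is not the apex. In that direction we pass vertices of the fan of all $\emptyset$-levels $\ell,\dots,1$. By Lemma~\ref{lem:level}, the first vertices of these levels have different types. They are low and hence paying.
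\end{proof}

We can now finish the induction. Let $R$ be the top region of $X$. Then $X$ is tame in $R$, and by~\eqref{eq:types} the color of a center is not repeated in $X\cap V_R$. If $X$ has a listed center, then by Claim~\ref{cl:see} its shade is forbidden to all vertices of $X-V_R$, and we are done.

Otherwise, by Lemmas~\ref{lem:trunk} and~\ref{lem:fan}, $X$ has $\ell$ marked centers. They have different shades, which lie in at most $30q$ classes and come from $\Oh(1)$ small pools. The color of such a center can only be repeated on a marked vertex $v\in X-V_R$. Since $v$ is at most $3p$ generations below $R$ and $D_R(v)$ is within distance $r$ of the values of the centers, \eqref{eq:distinct} shows that the small pool of $v$ differs from the pools of the centers.

By Claim~\ref{cl:pay}, the index of this small pool belongs to $\Gamma$ for some large pool $(\Gamma,d)$ with $\Omega(\ell)$ shades of $X$. By (P3) there are $\Oh(p\log p/\ell)$ such large pools, and each has $|\Gamma|\le C_0$. So the marked vertices of $X-V_R$ use $\Oh(q^2\log p)$ small pools. By (P2), the number of centers whose color they repeat is
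\[
\Oh\Bigl(q^2\log p\cdot q\cdot\frac{q}{\log^2p}\Bigr)=\Oh\Bigl(\frac{\ell}{\log p}\Bigr)<\ell .
\]
Hence one of the centers has a unique color in $X$. This completes the proof of Theorem~\ref{thm:region}.

\section{Upper bounds for planar graphs and graphs of bounded genus}\label{sec:surf}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We may assume that the graph is a plane triangulation with at least four vertices. Give the three outer vertices the same value. This defines a region. Color its interior by Theorem~\ref{thm:region}, and give each outer vertex a new color of its own.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
After adding vertices and edges, we may assume that $G$ is a simple triangulation of a surface of Euler genus $g\ge1$. Fix a BFS tree $T$ of $G$. In this proof a \emph{vertical path} is a subpath of a path of $T$ that starts at the root. Fix a ray from the root of $\TT$. Give each vertex, as a tentative value, the node of this ray whose depth equals its depth in $T$.

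By the tree--cotree decomposition~\cite{Epp}, there are $g$ edges outside $T$ such that cutting the surface along these edges and along the paths of $T$ from their ends to the root gives a disc. The boundary of this disc can be partitioned into $\Oh(g)$ copies of vertical paths.

Suppose that the boundary of a disc is partitioned into $n>15$ vertical paths. Collect them into three nonempty groups of at most $\lceil n/3\rceil$ consecutive paths. Apply Sperner's lemma as in the construction of a tripod, now following $T$ towards its root. We obtain at most three smaller discs, bounded by $n_1,n_2,n_3$ vertical paths, where
\[
n_1+n_2+n_3\le n+9\qquad\text{and}\qquad n_i\le2\lceil n/3\rceil+2 .
\]
Repeat this until every disc is bounded by at most $15$ vertical paths. By induction, the process takes at most $\max\{n-10,0\}$ steps. If at least two of the $n_i$ exceed $10$, this follows from the first inequality, and otherwise from the second. So the set $Z$ of vertices of $G$ on the boundaries of the discs is a union of $\Oh(g)$ vertical paths.

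Keep the tentative values on $Z$, and cut the discs along their chords. The pieces with nonempty interior are regions. Give values and colors to their interiors by Theorem~\ref{thm:region}, using the same set of colors for all of them. Color each vertex of $Z$ by the class of its value together with the index of one of the $\Oh(g)$ vertical paths containing it. This takes $\Oh(gp)$ new colors.

Let $X$ be a connected set with at most $p$ colors. If $X$ avoids $Z$, it lies in the interior of one region and has a unique color. Otherwise suppose that two vertices $y,y'\in X\cap Z$ have the same color. Their depths in $T$ then differ by at least $p+1$. A path in $X$ from $y$ to $y'$ splits into edges with both ends in $Z$ and paths through regions between boundary vertices. By Theorem~\ref{thm:region}(iii) it covers $[D(y),D(y')]$, so it meets all $p+1$ classes. This is a contradiction. Hence every vertex of $X\cap Z$ has a unique color in $X$.
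\end{proof}

\section{Further directions}

The exponent $17/6$ comes from balancing the lengths of the lists against the sizes of the pools, and we have no reason to think that it is optimal. The main problem remains.

\begin{question}
What is the infimum of the numbers $\alpha$ such that planar graphs have $p$-centered colorings with $\Oh(p^\alpha)$ colors?
\end{question}

For fixed $t$, graphs with no $K_{3,t}$ minor have $p$-centered colorings with $\Oh(p^3\log p)$ colors~\cite{HLMR}. These classes contain the graphs of bounded genus. Our proof uses the embedding to order the paths of a fan and to make the graph of tripods outerplanar.

\begin{question}
Is there an $\varepsilon>0$ such that, for every fixed $t$, graphs with no $K_{3,t}$ minor have $p$-centered colorings with $\Oh(p^{3-\varepsilon})$ colors?
\end{question}

\end{document}
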